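\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{Gl}}
\newcommand{\rep}{\mathrm{R}}
\newcommand{\repdd}{\mathrm{R}_d^{\dd}}
\newcommand{\RF}{\mathrm{RF}_{\dd}}
\newcommand{\Fl}{\mathrm{Fl}_{\dd}}
\newcommand{\para}{\mathrm{P}_{\dd}}
\newcommand{\NsQ}{\mathrm{N}_s(Q)}
\newcommand{\Dim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Bild}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[prp]{Example}
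\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quiver-graded Richardson orbits from radical and socle flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stabiliser of a graded flag acts on the representations of a quiver that lower the flag by one step. A dense orbit of this action is a quiver-graded Richardson orbit. Eir\'iksson and Sauter obtained such orbits, together with desingularisations and rigid modules, from an idempotent recollement of the nilpotent quiver algebra. We give a short proof of their theorem by linear algebra. A flag lowered by a representation lies between its radical flag and its socle flag, so it is unique when it has the dimensions of one of them. Rigidity then follows from a dimension count. The proof is self-contained and valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

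By a theorem of Richardson \cite{Ric}, a parabolic subgroup of a connected reductive group has a dense orbit on the nilradical of its Lie algebra. For the general linear group this is a statement about a flag: its stabiliser has a dense orbit on the endomorphisms that send each member of the flag into the preceding one.

Eir\'iksson and Sauter \cite{ES} ask the same question for representations of a finite quiver $Q$. Fix a flag $F$ of $s\geq 1$ steps in a $Q_0$-graded vector space of dimension vector $d$, and let $\dd$ record the dimension vectors of its members. The representations that lower $F$ by one step form a linear subspace $\repdd$ of the representation space $\rep_d$. The stabiliser $\para\subset\GL_d$ of $F$ acts on it, and a dense orbit is called a \emph{(quiver-graded) Richardson orbit}. Such an orbit need not exist. Its existence is related to the collapsing map
\[
\pi_\dd\colon \RF=\GL_d\times^{\para}\repdd\longrightarrow\rep_d .
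\]
The image of $\pi_\dd$ lies in the variety $\rep_d(A)$ of modules over $A=kQ/J^s$, where $J$ is the arrow ideal.

In the classical case, Hille--R\"ohrle \cite{HR} and Br\"ustle--Hille--Ringel--R\"ohrle \cite{BHRR} translated parabolic orbits into modules over the Auslander algebra of $k[x]/(x^s)$, the dense orbit becoming a rigid module. The algebra that plays this part in \cite{ES} is the nilpotent quiver algebra $B=\NsQ$. It has an idempotent $e$ with $eBe\cong A$. Restriction from $B$-modules to $A$-modules has a right adjoint $r$ and an intermediate extension $c$. Crawley-Boevey and Sauter \cite{CBS} had earlier used intermediate extensions to desingularise orbit closures for representation-finite algebras. The main theorem of \cite{ES} is the following.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $M\in\rep_d(A)$, and let $\dd$ be the dimension vector of $c(M)$ (resp.\ of $r(M)$). Suppose that $\Bild\pi_\dd$ is the closure of a $\GL_d$-orbit $\cO_N$. Then:
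\begin{enumerate}
\item $\pi_\dd\colon\RF\to\overline{\cO_N}$ is a desingularisation, and is an isomorphism over $\cO_N$;
\item $\cO_N\cap\repdd$ is a Richardson orbit;
\item the $B$-module attached to this orbit is $c(N)$ (resp.\ $r(N)$), and it is rigid.
\end{enumerate}
\end{restatable}

The pair $(Q,\dd)$ has the \emph{relaxed Richardson property} if $\Aut_A(X)$ has a dense orbit on $\pi_\dd^{-1}(X)$ for all $X$ in a non-empty open subset of $\Bild\pi_\dd$. The second main result of \cite{ES} needs no hypothesis on the image.

\begin{restatable}{theorem}{relaxthm}\label{thm:relax}
For $M\in\rep_d(A)$ and $\dd$ equal to $\Dim c(M)$ or $\Dim r(M)$, the map $\RF\to\Bild\pi_\dd$ is birational, and the relaxed Richardson property holds for $(Q,\dd)$.
\end{restatable}

The proofs in \cite{ES} take place in module varieties of $B$. They use geometric quotients of stable loci and semicontinuity results for recollements, which rest in part on \cite{CBS}. Rigidity comes from a quasi-hereditary structure on $B$, the resulting bound on projective dimension, a smoothness criterion for module schemes, and Voigt's lemma. We need none of these tools, because we work with the flags themselves.

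In Section~\ref{sec:orbits} we invert $\pi_\dd$ on an open set, by sending a representation to its radical flag or to its socle flag. The algebra $B$ plays no part there. Close precedents are the work of Goodearl and Huisgen-Zimmermann \cite[Lemma 3.2 and Theorem 4.3]{GHZ}, who describe the modules with a given radical layering by rank conditions and their degenerations by filtrations, and that of Kinser and L\H{o}rincz \cite[Section 3]{KL}, who invert a collapsing map at a node by taking the image of the incoming arrows. Matrices of constant rank are also used, for general recollements, in \cite[Section 4.1]{ES}.

In Section~\ref{sec:algebra} we write the self-extensions of a flag as block matrices and compare them with the dimension of its orbit. This is the familiar count for quiver representations (cf.\ \cite{Ga,BHRR}), applied to the vector space $\repdd$. In Section~\ref{sec:main} we identify $c$ and $r$ with the two flags and deduce both theorems. The identification is already recorded in \cite[Section 4.2]{ES}; we derive it from a single identity in $B$. Our contribution is this shorter route to the theorems. No result of the papers cited above is used in the proofs.

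Section~\ref{sec:examples} shows that the two flags can be mixed, which covers further dimension filtrations, and gives an example concerning the image of $\pi_\dd$.

\section{Quiver-graded Richardson orbits}\label{sec:orbits}

The field $k$ is algebraically closed of arbitrary characteristic, and varieties are reduced. Modules are left modules and paths are composed from right to left. The quiver $Q$ may have loops and multiple arrows.

A \emph{flag} $U$ in a $Q_0$-graded vector space $V$ is a chain of graded subspaces
\[
0=U^{(0)}\subset U^{(1)}\subset\dots\subset U^{(s)}=V,
\]
with equalities allowed. We put $\Dim U=(\Dim U^{(1)},\dots,\Dim U^{(s)})$. If $V$ underlies a $kQ$-module $X$, we call $U$ \emph{compatible} with $X$ when $JU^{(t)}\subset U^{(t-1)}$ for $1\le t\le s$. Iterating this condition gives
\begin{equation}\label{eq:between}
J^{s-t}X\ \subset\ U^{(t)}\ \subset\ \soc^tX:=\{v\in X\mid J^tv=0\}.
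\end{equation}
In particular $J^sX=0$. Conversely, if $J^sX=0$, then the \emph{radical flag} $(J^{s-t}X)_t$ and the \emph{socle flag} $(\soc^tX)_t$ are compatible with $X$. By \eqref{eq:between} they are the smallest and the largest compatible flag.

Now take $V=\bigoplus_{i\in Q_0}V_i$ with $V_i=k^{d_i}$. The group $\GL_d=\prod_i\GL(V_i)$ acts by conjugation on
\[
\rep_d=\prod_{a\colon i\to j}\Hom_k(V_i,V_j).
\]
We regard a point $X=(X_a)$ as a $kQ$-module, and write $X_p$ for the action of a path $p$. Fix a flag $F$ in $V$ with $\Dim F=\dd=(d_i^{(t)})$. Let $\para$ be its stabiliser, and let $\repdd$ be the vector space of those $X$ with which $F$ is compatible. The flags of dimension $\dd$ form the projective variety $\Fl=\GL_d/\para$. The map $[g,X]\mapsto(gX,gF)$ is the usual identification of the homogeneous vector bundle $\RF$ with
\[
\{(X,U)\in\rep_d\times\Fl\mid U\text{ is compatible with }X\},
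\]
and $\pi_\dd$ becomes the first projection. Thus $\RF$ is smooth and irreducible, $\pi_\dd$ is projective, and $\Bild\pi_\dd$ is closed and irreducible.

\begin{prp}\label{prp:inverse}
Let $U_X$ denote either the radical flag of $X$ for all $X\in\rep_d(A)$, or the socle flag for all such $X$. Then
\[
\Omega=\{X\in\rep_d(A)\mid\Dim U_X=\dd\}
\]
is a $\GL_d$-stable open subset of $\Bild\pi_\dd$. The map $\pi_\dd^{-1}(\Omega)\to\Omega$ is an isomorphism, with inverse $X\mapsto(X,U_X)$.
\end{prp}

\begin{proof}
The set $\Omega$ is $\GL_d$-stable. For $X\in\Omega$ the flag $U_X$ is compatible and has dimension $\dd$, and by \eqref{eq:between} it is the only such flag. So $\pi_\dd^{-1}(X)=\{(X,U_X)\}$. It remains to see that $\Omega$ is open and that $U_X$ depends regularly on $X\in\Omega$.

The space $(J^{s-t}X)_i$ is the image of the first of the following maps, and $(\soc^tX)_i$ is the kernel of the second:
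\[
\alpha_{i,t}(X)=(X_p)_p\colon\bigoplus_{\substack{p\colon j\to i\\ \text{length }s-t}}V_j\longrightarrow V_i,
\qquad
\beta_{i,t}(X)=(X_p)_p\colon V_i\longrightarrow\bigoplus_{\substack{p\colon i\to j\\ \text{length }t}}V_j .
\]
Their matrix entries are polynomials in $X$. For $X\in\Bild\pi_\dd$, the inclusions \eqref{eq:between} give
\begin{equation}\label{eq:ranks}
\rank\alpha_{i,t}(X)\le d_i^{(t)},\qquad \rank\beta_{i,t}(X)\le d_i-d_i^{(t)} .
\end{equation}
The set $\Omega$ is where all the $\alpha_{i,t}$ (resp.\ all the $\beta_{i,t}$) attain these bounds, so it is open in $\Bild\pi_\dd$. Finally, the image and the kernel of a regular matrix of constant rank $n$ define morphisms to Grassmannians: where a given $n\times n$ minor is non-zero, its columns give a basis of the image and its rows give independent equations for the kernel. Hence $X\mapsto U_X$ is a morphism $\Omega\to\Fl$.
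\end{proof}

\section{The nilpotent quiver algebra}\label{sec:algebra}

\subsection{Flags as modules}

We recall the definition of $B=\NsQ$ from \cite{ES}. Its quiver has vertices $i_t$ for $i\in Q_0$ and $1\le t\le s$, and we call $t$ the \emph{layer} of $i_t$. There are vertical arrows $b(i_t)\colon i_t\to i_{t+1}$ for $t<s$. Each arrow $a\colon i\to j$ of $Q$ gives diagonal arrows $a_t\colon i_t\to j_{t-1}$ for $t>1$. The relations are
\[
a_2\,b(i_1)=0,\qquad a_{t+1}\,b(i_t)=b(j_{t-1})\,a_t\quad(1<t<s).
\]
Write $e(i_t)$ for the vertex idempotents, $e_t=\sum_ie(i_t)$ and $e=e_s$. Let $b$ be the sum of all vertical arrows, and put $\bar a=\sum_ta_t$. The relations then read $(1-e)(\bar ab-b\bar a)=0$. Since $b=b(1-e)$, it follows that $b$ commutes with $b\bar a$.

Define an algebra homomorphism $\phi\colon kQ\to eBe$ by sending the trivial path $\varepsilon_i$ to $e(i_s)$ and the arrow $a$ to $eb\bar a=eb\bar ae$. This makes $eY$ a $kQ$-module for every $B$-module $Y$, including $Y=B$. Put
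\[
u_t=eb^{s-t}\qquad(0\le t\le s).
\]
Thus $u_0=0$, $u_s=e$, and for $t\geq 1$ the element $u_t\in eBe_t$ is the sum of the vertical paths from layer $t$ to the top layer. Because $b$ commutes with $b\bar a$, we have in $eB$
\begin{equation}\label{eq:key}
a\,u_t=u_{t-1}\,\bar a\qquad(a\in Q_1,\ 1\le t\le s).
\end{equation}

A $kQ$-module $X$ with a compatible flag $U$ defines a $B$-module $Y(X,U)$. It has $U_i^{(t)}$ at the vertex $i_t$, its vertical maps are the inclusions, and $a_t$ acts as the restriction of $X_a$. Its top layer $eY(X,U)$ is the $kQ$-module $X$. A homomorphism between two such modules commutes with the inclusions, so it is the same as a flag-preserving $kQ$-linear map between the top layers. In particular, two points $X,X'\in\repdd$ lie in the same $\para$-orbit exactly when $Y(X,F)\cong Y(X',F)$. This is the module \emph{attached} to the orbit.

Conversely, every $B$-module $Y$ with injective vertical maps has this form. Take $X=eY$ and $U^{(t)}=u_tY$. Multiplication by $u_t$ identifies $e_tY$ with $U^{(t)}$ and turns the vertical maps into inclusions. By \eqref{eq:key}, the flag $U$ is compatible with $X$ and the diagonal maps become restrictions of the $X_a$.

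\subsection{Self-extensions}

A $B$-module $Y$ is \emph{rigid} if $\Ext^1_B(Y,Y)=0$.

\begin{lemma}\label{lem:rigid}
For $X\in\repdd$, the module $Y=Y(X,F)$ is rigid if and only if $\para X$ is dense in $\repdd$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the space of graded endomorphisms of $V$ that preserve $F$, and consider the linear map
\[
\delta\colon\mathfrak p\longrightarrow\repdd,\qquad h\longmapsto(h_jX_a-X_ah_i)_{a\colon i\to j}.
\]
The group $\para$ is a non-empty open subset of $\mathfrak p$, and the stabiliser $\para\cap\ker\delta$ of $X$ is a non-empty open subset of $\ker\delta$. So $\dim\para X=\rank\delta$, and the orbit is dense exactly when $\delta$ is onto.

In an extension $0\to Y\to E\to Y\to0$, the vertical maps of $E$ are again injective. Hence $E=Y(X',U)$, with exact sequences $0\to F^{(t)}\to U^{(t)}\to F^{(t)}\to0$. Lift a homogeneous basis of $V$ adapted to $F$, taking the lifts of vectors of $F^{(t)}$ in $U^{(t)}$. This identifies $X'$ with $V\oplus V$ in such a way that
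\[
U^{(t)}=F^{(t)}\oplus F^{(t)},\qquad X'_a=\begin{pmatrix}X_a&Z_a\\0&X_a\end{pmatrix}.
\]
Compatibility of $U$ with $X'$ means that $Z\in\repdd$, and every $Z\in\repdd$ defines an extension in this way. A splitting is a map $v\mapsto(hv,v)$ with $h\in\mathfrak p$ and $X_ah_i+Z_a=h_jX_a$ for all $a\colon i\to j$, that is, with $Z=\delta(h)$. So all extensions split exactly when $\delta$ is onto.
\end{proof}

\section{Richardson orbits from intermediate extensions}\label{sec:main}

\subsection{The functors $r$ and $c$}

\begin{lemma}\label{lem:cyclic}
For $1\le t\le s$ we have $J^tu_t=0$ and $eBe_t=kQ\,u_t$. Moreover, $\phi$ induces an isomorphism $A\cong eBe$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:key} $t$ times gives $J^tu_t\subset u_0B=0$. The space $\sum_tkQ\,u_t\subset eB$ contains $e$. It is stable under right multiplication by $b$, the $\bar a$ and the vertex idempotents, because
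\[
u_tb=u_{t-1},\qquad u_t\bar a=a\,u_{t+1}\ \ (t<s),\qquad u_s\bar a=0,\qquad u_t\,e(i_t)=\varepsilon_iu_t,
\]
and $u_t$ is annihilated on the right by the idempotents of the other layers. These elements generate $B$, so the space is all of $eB$. Multiplying by $e_t$ on the right gives $eBe_t=kQ\,u_t$.

For $t=s$ this says that $\phi$ induces a surjection $A\to eBe$. It is injective because the faithful $A$-module $A$ is the top layer of the $B$-module $Y(A,U)$, with $U$ the radical flag.
\end{proof}

For an $A$-module $X$ one defines $r(X)=\Hom_A(eB,X)$, and $c(X)$ is the image of the natural map $Be\otimes_AX\to r(X)$. This map is bijective on top layers, and its source is generated by its top layer. So $c(X)$ is the smallest submodule of $r(X)$ that contains $e\,r(X)$.

\begin{prp}\label{prp:functors}
For an $A$-module $X$, we have $r(X)\cong Y(X,S)$ and $c(X)\cong Y(X,C)$, where $S$ is the socle flag and $C$ is the radical flag of $X$.
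\end{prp}

\begin{proof}
Put $Y=Y(X,S)$ and consider the $B$-linear map $\eta\colon Y\to r(X)$ given by $\eta(y)(u)=uy$ for $u\in eB$. By Lemma~\ref{lem:cyclic}, evaluation at $u_t$ embeds $e_t\,r(X)=\Hom_A(eBe_t,X)$ in $\soc^tX$. The composite
\[
\soc^tX=e_tY\xrightarrow{\ \eta\ }e_t\,r(X)\hookrightarrow\soc^tX
\]
is the identity, since $u_t$ acts on $e_tY$ as the inclusion into $X$. Hence $\eta$ is an isomorphism.

The submodules of $Y$ that contain $eY$ are the modules $Y(X,U)$ with $U$ compatible. By \eqref{eq:between} the smallest of them is $Y(X,C)$.
\end{proof}

\subsection{Proofs of the main theorems}

Let $U_X$ be the radical flag if $\dd$ is taken to be $\Dim c(M)$, and the socle flag if it is taken to be $\Dim r(M)$. Let $\Omega$ be as in Proposition~\ref{prp:inverse}. By Proposition~\ref{prp:functors} we have $\dd=\Dim U_M$. So $\Omega$ contains $M$, and is therefore a dense open subset of $\Bild\pi_\dd$.

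\mainthm*

\begin{proof}
The dense orbit $\cO_N$ is open in $\Bild\pi_\dd$. It meets the $\GL_d$-stable open set $\Omega$, so it is contained in it. Since $\RF$ is smooth and irreducible and $\pi_\dd$ is projective, Proposition~\ref{prp:inverse} gives (1).

Replace $N$ by a conjugate so that $U_N=F$; then $N\in\repdd$. If $gN\in\repdd$ for some $g\in\GL_d$, then $(gN,F)$ and $(gN,gF)$ lie in the same fibre over $\Omega$, whence $g\in\para$. Thus $\cO_N\cap\repdd=\para N$. As $\repdd\subset\Bild\pi_\dd$, this set is open in the vector space $\repdd$. It is non-empty, hence dense, which proves (2).

The attached module $Y(N,F)=Y(N,U_N)$ is $c(N)$ (resp.\ $r(N)$) by Proposition~\ref{prp:functors}. It is rigid by Lemma~\ref{lem:rigid}.
\end{proof}

\relaxthm*

\begin{proof}
By Proposition~\ref{prp:inverse}, $\pi_\dd$ is an isomorphism over the dense open set $\Omega$. The fibres over $\Omega$ are points, so each is a single orbit.
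\end{proof}

\begin{rem}
Lemma~\ref{lem:rigid} also gives a converse to Theorem~\ref{thm:main}. Suppose that $c(M)$ (resp.\ $r(M)$) is rigid, and conjugate $M$ so that $U_M=F$. Then $\para M$ is dense in $\repdd$, and so $\cO_M$ is dense in $\GL_d\,\repdd=\Bild\pi_\dd$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Mixing the two flags}

The choice between radical and socle can be made separately at each vertex and in each layer.

\begin{prp}\label{prp:mixed}
Suppose that for each $i$ and $t$ there is an $M\in\Bild\pi_\dd$, which may depend on $i$ and $t$, such that $d_i^{(t)}$ equals $\dim(J^{s-t}M)_i$ or $\dim(\soc^tM)_i$. Then $\RF\to\Bild\pi_\dd$ is birational. If moreover $\Bild\pi_\dd=\overline{\cO_N}$, then $\cO_N\cap\repdd$ is a Richardson orbit and the attached $B$-module is rigid.
\end{prp}

\begin{proof}
For each $(i,t)$, choose one of $\alpha_{i,t}$ and $\beta_{i,t}$ that attains its bound in \eqref{eq:ranks} somewhere on $\Bild\pi_\dd$. By irreducibility, all the chosen matrices attain their bounds on a dense $\GL_d$-stable open subset $\Omega$. For $(X,U)\in\pi_\dd^{-1}(\Omega)$, the inclusions \eqref{eq:between} force $U_i^{(t)}$ to be the image of $\alpha_{i,t}(X)$ or the kernel of $\beta_{i,t}(X)$, according to the choice made. So $U$ is unique and depends regularly on $X$, and $\pi_\dd$ is an isomorphism over $\Omega$. Call this flag $U_X$. The proof of Theorem~\ref{thm:main} then gives the Richardson orbit, and Lemma~\ref{lem:rigid} gives rigidity.
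\end{proof}

\begin{example}
Let $Q$ be a single loop, $s=3$ and $\dd=(2,3,5)$. The dimensions of the successive quotients are $2,1,2$. For a single nilpotent matrix these dimensions increase weakly along the radical flag and decrease weakly along the socle flag, so Theorem~\ref{thm:main} does not apply. But if $M$ has Jordan blocks of sizes $3$ and $2$, then $\ker M\subset\Bild M\subset k^5$ is a compatible flag of dimension $\dd$. Hence Proposition~\ref{prp:mixed} applies.
\end{example}

\subsection{The image of the collapsing map}

For $\dd=\Dim c(M)$, the inclusions \eqref{eq:between} show that
\[
\Bild\pi_\dd\subset\{X\in\rep_d(A)\mid\Dim c(X)\le\dd\}.
\]
The proof of Theorem~\ref{thm:main} in the July 2017 version of \cite{ES} states this as an equality, although it needs only the inclusion. The inclusion can be strict.

\begin{example}
Let $Q$ be the quiver $1\to2\to3\leftarrow4$, with $s=2$ and $d=(1,1,1,1)$. Write a representation as the triple $(x,y,z)$ of scalars on the arrows, read from left to right. Then $\rep_d(A)=\{xy=0\}$. For $M=(1,0,1)$ we have $JM=V_2\oplus V_3$. There is only one flag of dimension $\dd=\Dim c(M)$, and $\Bild\pi_\dd=\repdd=\{y=0\}$. The Richardson orbit is given by $y=0$ and $xz\neq0$. The module $X=(0,1,0)$ has $JX=V_3$. So $\Dim c(X)\le\dd$, but $X\notin\Bild\pi_\dd$.
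\end{example}

\end{document}
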